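\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the Koksma-Hlawka inequality for piecewise smooth functions:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brandolini, Colzani, Gigante and Travaglini used Fourier analysis to prove
the inequality
\begin{equation*}
\left| \int_{\Omega }f(x)\overline{d\mu (x)}\right| \leq
\mathcal{D}_{q}(\Omega ,\mu )\,\mathcal{V}_{p}(f),\qquad 1/p+1/q=1,
\end{equation*}
for a periodic function $f$, a periodic measure $\mu $ and a bounded Borel
set $\Omega \subset \mathbb{R}^{d}$. We prove it, for all exponents and with
the same constants, from the fundamental theorem of calculus on two
complementary arcs of a circle. This computation writes $f(y)$ as an average
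of integrals of
\begin{equation*}
(2\pm \partial _{1})\cdots (2\pm \partial _{d})f
\end{equation*}
over the intervals with a vertex at $y$, and it only remains to apply
Fubini's theorem and H\"{o}lder's inequality. We also give a direct proof of
the case $p=1$ on a cube, without periodicity.
\end{abstract}

\section{Introduction}

The inequalities of Koksma and Hlawka separate the error of a quadrature rule
into a factor which depends on the nodes and a factor which depends on the
integrand:
\begin{equation*}
\left| N^{-1}\sum_{j=1}^{N}f(x_{j})-\int_{[0,1]^{d}}f(x)dx\right| \leq
\mathcal{D}(x_{j})\,\mathcal{V}(f).
\end{equation*}
The first factor is the discrepancy with respect to intervals anchored at the
origin, and the second is the Hardy Krause variation. See \cite{KN}, and see
\cite{Z} for a proof by parts, \cite{Hick} for reproducing kernels, and
\cite{AD} for general measures. Here and below an interval is a box with
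edges parallel to the axes.

A jump across an oblique hyperplane already makes the Hardy Krause variation
infinite. One remedy is to change the variation, as in \cite{Har} and
\cite{PS}. Another, due to Brandolini, Colzani, Gigante and Travaglini
\cite{BCGT}, is to write the integrand as $f\chi _{\Omega }$, to take the
variation of $f$ alone, and to move $\Omega $ into the discrepancy. Their
main result is Theorem \ref{main} below. See \cite{BCGT2} for a variant on
simplices and \cite{BCGT3} for nodes adapted to it.

The only earlier proof of this theorem that we know is the original one. It
computes the Fourier coefficients of a superposition of intervals, identifies
the reciprocal multiplier with an integro-differential operator, and combines
a Parseval identity for distributions with the inequalities of H\"{o}lder and
Minkowski. All the intervals in that superposition lie in one orthant. The
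point of this note is that, if all $2^{d}$ orthants are used, then the
operator can be replaced by the differential operators
$\prod_{k}(2\pm \partial _{k})$. The resulting identity is checked in one
line, no Fourier analysis is needed, and the variation in the theorem,
weights included, is what one gets by multiplying out the product.

The last step, from a superposition of characteristic functions to an error
bound by Fubini and H\"{o}lder, is standard, and a form of it also closes the
proof in \cite{BCGT}. Novak and Pillichshammer \cite{NP1}, \cite{NP2} use it
to identify the extreme and the periodic discrepancies with worst case
errors, for norms defined as an infimum over all such superpositions. Apart
from \cite{BCGT}, the closest formula to ours is in \cite[Appendix A]{NP1}.
There a function vanishing on the boundary of the cube is represented by
weighting each interval with an alternating sum of
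$\partial _{1}\cdots \partial _{d}f$ over its vertices. The term of highest
order in Lemma \ref{identity} is a periodic analog of that formula.

\section{The inequality on a torus}

We identify functions and finite complex Borel measures on
$\mathbb{T}^{d}=\mathbb{R}^{d}/\mathbb{Z}^{d}$ with their periodic lifts to
$\mathbb{R}^{d}$. We write $\|\cdot \|_{p}$ for the norm of
$L^{p}(\mathbb{T}^{d})$, $\partial _{k}=\partial /\partial x_{k}$, and
$\partial ^{\alpha }=\partial _{1}^{\alpha _{1}}\cdots
\partial _{d}^{\alpha _{d}}$. For $t\in [-1,1]^{d}$, let $I(t)$ be the closed
interval with opposite vertices $0$ and $t$.

\begin{theorem}[{\cite[Theorem 1]{BCGT}}]
\label{main}
Let $1\leq p,q\leq +\infty $ with $1/p+1/q=1$. Given a finite measure $\mu $
on $\mathbb{T}^{d}$ and a bounded Borel set $\Omega \subset \mathbb{R}^{d}$,
set
\begin{equation*}
\Delta _{t}(x)=\sum_{n\in \mathbb{Z}^{d}}\mu \left( (x+n-I(t))\cap \Omega
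\right) ,\qquad
\mathcal{D}_{q}(\Omega ,\mu )=\int_{[0,1]^{d}}\|\Delta _{t}\|_{q}\,dt.
\end{equation*}
Then every integrable function $f$ on $\mathbb{T}^{d}$ with finite variation
\begin{equation*}
\mathcal{V}_{p}(f)=\sum_{\alpha \in \{0,1\}^{d}}2^{d-|\alpha |}
\|\partial ^{\alpha }f\|_{p}
\end{equation*}
satisfies
\begin{equation*}
\left| \int_{\Omega }f(y)\overline{d\mu (y)}\right| \leq
\mathcal{D}_{q}(\Omega ,\mu )\,\mathcal{V}_{p}(f).
\end{equation*}
\end{theorem}

Equality holds for $f=1$, $d\mu =dx$ and $\Omega =[0,1)^{d}$, when the two
factors are $2^{-d}$ and $2^{d}$.

If $f$ is not smooth, the derivatives are taken in the weak sense. For $p=1$
they may be finite measures, and then $\|\cdot \|_{1}$ is the total
variation. Since $\mathcal{V}_{p}(f)$ ignores Lebesgue null sets and $\mu $
need not, the statement requires a choice of pointwise values for $f$. We fix
any smooth $\phi \geq 0$ with compact support and integral $1$, and we take
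\begin{equation}
f(y)=\lim_{\varepsilon \rightarrow 0+}f_{\varepsilon }(y),\qquad
f_{\varepsilon }(y)=\int_{\mathbb{R}^{d}}f(y-\varepsilon z)\phi (z)dz.
\label{values}
\end{equation}
This leaves $f$ unchanged at its Lebesgue points, in particular wherever it
is continuous. We shall see that the limit exists at every point.

The proof needs one lemma.

\begin{lemma}
\label{identity}
Let $L_{t}=\prod_{k=1}^{d}\left( 2-\sgn(t_{k})\partial _{k}\right) $. If $f$
is smooth and periodic, then for every $y\in \mathbb{R}^{d}$,
\begin{equation*}
f(y)=2^{-d}\int_{[-1,1]^{d}}\int_{y+I(t)}L_{t}f(x)\,dx\,dt.
\end{equation*}
\end{lemma}

\begin{proof}
Let $d=1$, and pair each $t\in (0,1)$ with $t-1\in (-1,0)$. The two
corresponding intervals make up a period, so that
\begin{equation*}
\int_{y}^{y+t}(2f-f')+\int_{y+t-1}^{y}(2f+f')
=2f(y)-2f(y+t)+2\int_{0}^{1}f.
\end{equation*}
Integrate over $0<t<1$. The last two terms cancel, and this is the formula.
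For $d>1$, apply it to each of the variables $y_{1},\ldots ,y_{d}$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $f$ is smooth. Integrate the formula of Lemma
\ref{identity} over $\Omega $. The integrand and the domain of integration
are bounded, and $x\in y+I(t)$ means $y\in x-I(t)$. By Fubini's theorem, and
then by the periodicity of $L_{t}f$,
\begin{align*}
\int_{\Omega }f(y)\overline{d\mu (y)}
&=2^{-d}\int_{[-1,1]^{d}}\int_{\mathbb{R}^{d}}L_{t}f(x)\,
\overline{\mu \left( (x-I(t))\cap \Omega \right) }\,dx\,dt \\
&=2^{-d}\int_{[-1,1]^{d}}\int_{\mathbb{T}^{d}}L_{t}f(x)\,
\overline{\Delta _{t}(x)}\,dx\,dt.
\end{align*}
Multiplying out $L_{t}$ gives $\|L_{t}f\|_{p}\leq \mathcal{V}_{p}(f)$. A
change of sign of $t_{k}$ only translates $I(t)$, hence it translates
$\Delta _{t}$ and does not alter $\|\Delta _{t}\|_{q}$. Therefore, by
H\"{o}lder's inequality,
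\begin{equation*}
\left| \int_{\Omega }f(y)\overline{d\mu (y)}\right| \leq
\mathcal{V}_{p}(f)\,2^{-d}\int_{[-1,1]^{d}}\|\Delta _{t}\|_{q}\,dt
=\mathcal{V}_{p}(f)\,\mathcal{D}_{q}(\Omega ,\mu ).
\end{equation*}

For general $f$, apply this to the smooth functions $f_{\varepsilon }$ in
\eqref{values}. Mollification does not increase the norms of the derivatives,
so $\mathcal{V}_{p}(f_{\varepsilon })\leq \mathcal{V}_{p}(f)$. The edges of
$I(t)$ have length at most $1$, so Lemma \ref{identity} gives
$|f_{\varepsilon }|\leq \max_{t}\|L_{t}f_{\varepsilon }\|_{1}\leq
\mathcal{V}_{p}(f)$. Let $\varepsilon \rightarrow 0+$ and use dominated
convergence.
\end{proof}

The lemma also shows that the choice \eqref{values} is always possible. If
$\mathcal{V}_{p}(f)$ is finite, then $\lambda _{t}=L_{t}f$ is a finite
measure on $\mathbb{T}^{d}$, which depends only on the signs of the $t_{k}$.
Lemma \ref{identity} for $f_{\varepsilon }$ reads
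\begin{equation*}
f_{\varepsilon }(y)=2^{-d}\int_{[-1,1]^{d}}\int_{\mathbb{R}^{d}}
\lambda _{t}\left( y-\varepsilon z+I(t)\right) \phi (z)\,dz\,dt.
\end{equation*}
For fixed $x,y,z,t$, the set of $\varepsilon $ with
$x\in y-\varepsilon z+I(t)$ is convex. Hence the characteristic function of
$y-\varepsilon z+I(t)$ has a limit at every $x$ as
$\varepsilon \rightarrow 0+$, and by dominated convergence
$f_{\varepsilon }(y)$ has a limit at every $y$. When the derivatives of $f$
are functions, this limit is
$2^{-d}\int_{[-1,1]^{d}}\lambda _{t}(y+I(t))dt$, which is continuous in $y$.
In that case \eqref{values} simply selects the continuous representative of
$f$.

\section{The inequality on a cube}

The abstract of \cite{BCGT} states the case $p=1$ for
$\Omega \subseteq [0,1]^{d}$ and
$d\mu =N^{-1}\sum_{j=1}^{N}\delta _{x_{j}}-dx$, with the bound
$2^{d}\sup_{I}|\mu (\Omega \cap I)|\,\mathcal{V}_{1}(f)$. The following
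statement contains that one. It does not assume that $f$ is periodic, and it
has no powers of $2$. The identity in the proof is the classical one of
Montgomery, see \cite{MPF}, whose kernel is also used in
\cite[Appendix A]{NP1}.

\begin{theorem}
\label{cube}
Let $f$ be a smooth function and $\mu $ a finite measure on $[0,1]^{d}$, and
let $\Omega \subseteq [0,1]^{d}$ be a Borel set. Then, with the supremum over
the closed intervals $I\subseteq [0,1]^{d}$,
\begin{equation*}
\left| \int_{\Omega }f(y)\overline{d\mu (y)}\right| \leq
\sup_{I}|\mu (\Omega \cap I)|\sum_{\alpha \in \{0,1\}^{d}}
\int_{[0,1]^{d}}|\partial ^{\alpha }f(x)|\,dx.
\end{equation*}
\end{theorem}

\begin{proof}
For $x,y\in [0,1]$ let $K(x,y)=x\chi _{[x,1]}(y)-(1-x)\chi _{[0,x]}(y)$. In
one variable,
\begin{align*}
f(y)&=\int_{0}^{y}\left( xf(x)\right) 'dx
+\int_{y}^{1}\left( (x-1)f(x)\right) 'dx \\
&=\int_{0}^{1}\left( f(x)+K(x,y)f'(x)\right) dx.
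\end{align*}
Applied to each variable in turn, this gives
\begin{equation*}
f(y)=\sum_{\alpha \in \{0,1\}^{d}}\int_{[0,1]^{d}}\partial ^{\alpha }f(x)
\prod_{k:\,\alpha _{k}=1}K(x_{k},y_{k})\,dx.
\end{equation*}
As a function of $y$, each product is a linear combination of characteristic
functions of closed intervals, and the absolute values of the coefficients
add up to $1$. Its integral over $\Omega $ against $\overline{d\mu }$ is
therefore at most $\sup_{I}|\mu (\Omega \cap I)|$ in absolute value. The
theorem follows by Fubini's theorem.
\end{proof}

\bigskip

\noindent 2020 Mathematics Subject Classification. Primary 41A55; Secondary
11K38, 65D30.

\noindent Key words and phrases. Koksma Hlawka inequality, periodic
discrepancy, mixed derivatives, integral representation.

\end{document}
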